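# An elementary proof of the uniform error bound for smoothing splines

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eggermont and LaRiccia (2006) bounded the uniform error of the smoothing spline in random-design regression, almost surely and uniformly in the smoothing parameter. A short, self-contained proof is given here, valid for a larger range of smoothing parameters. Testing the normal equation against a weighted copy of the error reduces the problem to partial sums of the noise over short intervals, and Doob's inequality controls these sums. Neither equivalent kernels nor empirical process theory are needed.

## 1. Introduction

This paper gives a direct proof of the Main Theorem of Eggermont and LaRiccia [4] on the uniform error of smoothing splines of any order. The proof consists of one deterministic inequality for the spline and two applications of the Borel–Cantelli lemma.

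The data $(X_i,Y_i)$, $i=1,2,\ldots$, are independent copies of a pair $(X,Y)$ with values in $[0,1]\times\mathbb R$. For an integer $m\ge1$, let $W^{m,p}(a,b)$ be the space of functions on $[a,b]$ with $f^{(m-1)}$ absolutely continuous and $f^{(m)}\in L^p(a,b)$. We assume that the regression function $f_o(x)=\mathbb E[\,Y\mid X=x\,]$ satisfies

$$(1.1)\qquad f_o\in W^{m,\infty}(0,1),$$

and that $X$ has a density $w$ with

$$(1.2)\qquad 0<w_1\le w(x)\le w_2<\infty,\qquad x\in[0,1].$$

The noise is $D=Y-f_o(X)$, with copies $D_i=Y_i-f_o(X_i)$. We assume that, for some $\kappa>2$,

$$(1.3)\qquad M\overset{\rm def}{=}\sup_{x\in[0,1]}\mathbb E[\,D^2+|D|^\kappa\mid X=x\,]<\infty .$$

Since $D^2\le 1+|D|^\kappa$, these are exactly the hypotheses of [4]. The smoothing spline $f^{nh}$ solves

$$(1.4)\qquad\begin{aligned}&\text{minimize}\quad \frac1n\sum_{i=1}^n|f(X_i)-Y_i|^2+h^{2m}\int_0^1|f^{(m)}|^2\\&\text{subject to}\quad f\in W^{m,2}(0,1).\end{aligned}$$

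For $n\ge m$ there is almost surely exactly one solution, see [16].

The usual way to study $f^{nh}$ pointwise is to compare it with a kernel estimator, as in Silverman [14] and Nychka [9]. The proof in [4] does so separately for the bias and the variance, through two auxiliary continuous spline problems. It imports bounds on the Green's function of a boundary value problem of order $2m$ and on its derivatives [3]. It also imports two uniform-in-bandwidth results of Einmahl and Mason [5], which rest on entropy bounds and Talagrand's inequality.

More recently, uniform error bounds for kernel ridge regression have been given by Tuo and Zou [15], by Hou and Li [6] using resolvent estimates for a wavelet kernel, and by Peng [10] using perturbations along kernel sections. To our knowledge, they do not give an almost sure bound, uniform in $h$, under (1.3).

To state the result, put

$$(1.5)\qquad \mathcal B_n=\big[\,n^{2/\kappa-1},\ \tfrac12\,\big],\qquad L_n(h)=\log(1/h)\vee\log\log n .$$

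**Main Theorem.** *Under (1.1)–(1.3), there is a constant $Q$, depending only on $m,w_1,w_2$ and $M$, such that almost surely, for all large $n$ and all $h\in\mathcal B_n$,*

$$(1.6)\qquad \|f^{nh}-f_o\|_\infty\le Q\,\Big\{\,h^m\|f_o^{(m)}\|_\infty+\sqrt{(nh)^{-1}L_n(h)}\,\Big\}.$$

*In particular, let $\gamma>0$, $2<\lambda\le\kappa$ and $\mathcal G_n(\gamma)=[\,\gamma\,(n^{-1}\log n)^{1-2/\lambda},\frac12\,]$. Then, almost surely,*

$$(1.7)\qquad \limsup_{n\to\infty}\ \sup_{h\in\mathcal G_n(\gamma)}\frac{\|f^{nh}-f_o\|_\infty}{\sqrt{h^{2m}+(nh)^{-1}L_n(h)}}\le Q\sqrt{1+\|f_o^{(m)}\|_\infty^2}<\infty .$$

The Main Theorem of [4] asserts that this limit superior is finite for $2<\lambda<\min(\kappa,4)$. There, the restriction $\lambda<4$ compensates for a factor $h^{-1/2}$ lost in passing from a global Sobolev norm to the uniform norm. No such loss occurs below. The kernel approximation of [4], which is of separate interest, is neither used nor reproved.

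The devices in the proof have the following sources. Deriving maximum norm bounds from weighted energy estimates goes back to Natterer [7] and Nitsche [8] for finite elements. Perturbing a least squares estimator near one point is familiar from constrained regression [2, 13], see also [10]. Lemma 1 is a sampling inequality of the kind used by Ragozin [12], and the integration by parts in Lemma 2 has a counterpart in [4]. In Section 3, the replacement of exponentials by factors of polynomial growth is adapted from Catoni [1] and Wang and Ramdas [17]. The hyperbolic cosine of a norm appears in Pinelis [11], and the dyadic blocking in $n$ and $h$ is as in [5]. The contribution here is to combine these devices directly on the discrete problem (1.4). The error analysis invokes no theorem from these papers.

## 2. The spline estimator for fixed data

In this section, $X_1,\ldots,X_n\in(0,1]$ and $D_1,\ldots,D_n\in\mathbb R$ are arbitrary, and $Y_i=f_o(X_i)+D_i$.

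For an interval $I=(a,a+\ell\,]$, let $\tau_I$ be the probability measure that puts mass $\frac12$ at the right endpoint and spreads mass $\frac12$ uniformly over $I$. We measure the noise on $I$ by

$$(2.1)\qquad S_{nI}(x)=\sum_{i=1}^nD_i\,\mathbb 1(a<X_i\le x),\qquad \sigma_n(I)=\Big\{\int S_{nI}^2\,d\tau_I\Big\}^{1/2}.$$

**Proposition 1.** *Let $\ell=1/T$ for a positive integer $T$, let $h\le\ell\le2h$, and let $\beta>0$. Cut $(0,1]$ into $2mT$ equal intervals, closed on the right, and suppose that each contains at least $\beta n\ell$ design points. Then $\|f^{nh}-f_o\|_\infty\le CR$, where $C$ depends only on $m$ and $\beta$, and*

$$(2.2)\qquad R=h^m\|f_o^{(m)}\|_\infty+\frac2{n\ell}\,\max_{1\le j\le T}\sigma_n\big(\,((j-1)\ell,j\ell\,]\,\big).$$

Throughout the section, $C$ denotes constants depending only on $m$ and $\beta$. Setting the first variation in (1.4) equal to zero gives the normal equation

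$$\frac1n\sum_{i=1}^n\big(f^{nh}(X_i)-Y_i\big)\varphi(X_i)+h^{2m}\int_0^1(f^{nh})^{(m)}\varphi^{(m)}=0,\qquad\varphi\in W^{m,2}(0,1).$$

We take $\ell$ as the unit of length. For $s\in[0,T]$, put

$$u(s)=(f^{nh}-f_o)(\ell s),\qquad g(s)=h^{2m}\ell^{-m}f_o^{(m)}(\ell s),\qquad \alpha=(h/\ell)^{2m}\in[4^{-m},1].$$

Let $\mu$ and $\nu$ be the measures that place the masses $1/(n\ell)$ and $D_i/(n\ell)$, respectively, at the points $X_i/\ell$. After division by $\ell$, the normal equation says that for all $v\in W^{m,2}(0,T)$,

$$(2.3)\qquad A(u,v)\overset{\rm def}{=}\int uv\,d\mu+\alpha\int_0^Tu^{(m)}v^{(m)}=\int v\,d\nu-\int_0^Tg\,v^{(m)} .$$

On the cells $I_j=(j-1,j\,]$, $1\le j\le T$, we use the norms

$$\|v\|_j=\sum_{k=0}^{m-1}\sup_{I_j}|v^{(k)}|+\|v^{(m)}\|_{L^2(I_j)} .$$

Since the cells have length one, $\|v^{(k)}\|_{L^2(I_j)}\le\|v\|_j$ for $0\le k\le m$. The next two lemmas compare the two sides of (2.3) with these norms.

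**Lemma 1.** *For every $j$,*

$$\|u\|_j^2\le C\,\Big\{\int_{I_j}u^2\,d\mu+\alpha\int_{I_j}|u^{(m)}|^2\Big\}.$$

*Proof.* Cut $I_j$ into $2m$ equal pieces. Each has $\mu$-mass at least $\beta$, so each contains a point $z$ with $u(z)^2\le\beta^{-1}\int_{I_j}u^2\,d\mu$. Using every other piece, we get $m$ such points $z_1,\ldots,z_m$, at least $1/(2m)$ apart. Let $p$ be the polynomial of degree less than $m$ that agrees with $u$ at these points. Lagrange's formula gives $\|p\|_j\le C\max_r|u(z_r)|$.

The function $q=u-p$ has $m$ zeros in $I_j$. By Rolle's theorem, each $q^{(k)}$ with $k<m$ has a zero there, so that $\sup_{I_j}|q^{(k)}|\le\|q^{(k+1)}\|_{L^2(I_j)}$. Descending from $q^{(m)}=u^{(m)}$, we find $\|q\|_j\le(m+1)\|u^{(m)}\|_{L^2(I_j)}$. Add the bounds on $p$ and $q$, and use $\alpha\ge4^{-m}$. $\square$

**Lemma 2.** *For every $v\in W^{m,2}(0,T)$, we have $|A(u,v)|\le R\sum_j\|v\|_j$.*

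*Proof.* We bound the right side of (2.3) cell by cell. For $s\in I_j$, let $F(s)=\nu((j-1,s\,])$. Thus $F(s)=(n\ell)^{-1}S_{nI}(\ell s)$ with $I=\ell I_j$. Integration by parts gives

$$\Big|\int_{I_j}v\,d\nu\Big|=\Big|F(j)v(j)-\int_{I_j}Fv'\Big|\le\big\{|F(j)|+\|F\|_{L^2(I_j)}\big\}\|v\|_j\le\frac{2\sigma_n(I)}{n\ell}\,\|v\|_j .$$

Since $h\le\ell$, we also have $|\int_{I_j}g\,v^{(m)}|\le h^m\|f_o^{(m)}\|_\infty\|v\|_j$. Now sum over $j$. $\square$

The choice $v=u$ would bound the error on average over all cells. To bound it at a given point, we multiply $u$ by a slowly varying weight centered at that point.

*Proof of Proposition 1.* Fix $t\in[0,T]$. With $0<\delta\le1$ to be chosen, let

$$\rho(s)=\frac1{1+\delta^2(s-t)^2},\qquad\rho_j=\sup_{I_j}\rho,\qquad\mathcal E=\sum_{j=1}^T\rho_j\|u\|_j^2<\infty .$$

Differentiating $(1+y^2)^{-1}=\operatorname{Im}\,(y-\mathrm i)^{-1}$ shows that $|\rho^{(k)}|\le k!\,\delta\rho$ for all $k\ge1$. In particular $|(\log\rho)'|\le1$, so $\rho_j\le e\rho$ on $I_j$. By Leibniz's rule, with constants independent of $\delta$ and $t$,

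$$(2.4)\qquad\|\rho u\|_j\le C\rho_j\|u\|_j,\qquad\|(\rho u)^{(m)}-\rho u^{(m)}\|_{L^2(I_j)}\le C\delta\rho_j\|u\|_j .$$

Apply Lemma 1, and then Lemma 2 with $v=\rho u$ together with (2.4). This gives

$$\begin{aligned}\mathcal E&\le C\,\Big\{\int\rho u^2\,d\mu+\alpha\int_0^T\rho\,|u^{(m)}|^2\Big\}\\&=C\,\Big\{A(u,\rho u)-\alpha\int_0^Tu^{(m)}\big[(\rho u)^{(m)}-\rho u^{(m)}\big]\Big\}\\&\le C_1R\sum_j\rho_j\|u\|_j+C_1\delta\,\mathcal E,\end{aligned}$$

where $C_1\ge1$ depends only on $m$ and $\beta$. Choose $\delta=1/(2C_1)$ and move the last term to the left. By Cauchy–Schwarz,

$$\mathcal E\le2C_1R\,\Big(\sum_j\rho_j\Big)^{1/2}\mathcal E^{1/2}.$$

Since $\sum_j\rho_j\le e\int_{\mathbb R}\rho=e\pi/\delta$, it follows that $\mathcal E^{1/2}\le CR$. A cell whose closure contains $t$ has $\rho_j=1$, and hence $|u(t)|\le\|u\|_j\le\mathcal E^{1/2}\le CR$. $\square$

## 3. The noise sums

We return to random data and bound $\sigma_n(I)$ for the dyadic intervals $I=((r-1)2^{-j},r2^{-j}]$, where $j\ge1$ and $1\le r\le2^j$. Because $\sigma_n(I)$ is an average over $x$ and not a supremum, Jensen's inequality takes the place of chaining. We use Doob's inequality, which states that $\mathbb P(\max_{n\le N}\Phi_n>z)\le\mathbb E[\Phi_N]/z$ for a nonnegative submartingale $\Phi_n$ and $z>0$.

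**Lemma 3.** *Assume (1.2) and (1.3), and let $b=w_2M$. Almost surely, for all large $n$ and all dyadic intervals $I$ of length $\ell\in\mathcal B_n$,*

$$\sigma_n(I)\le(b+3)\sqrt{6\,n\ell\,L_n(\ell)} .$$

*Proof.* For each dyadic interval $I=(a,a+\ell\,]$ and each integer $k\ge1$, set

$$N=2^k,\qquad\Lambda=\log(k/\ell)\ge\log2,\qquad\theta=\sqrt{\Lambda/(N\ell)} .$$

Define the positive function $\psi(d)=1+\theta d+\theta^2(d^2+|d|^\kappa)$, $d\in\mathbb R$. Then

$$(3.1)\qquad e^{\theta d}\le\psi(d)\quad\text{whenever}\quad\theta^{\kappa-2}e^{\theta d}\le1 .$$

Indeed, if $\theta d\le1$, this follows from the inequality $e^y\le1+y+y^2$, valid for $y\le1$. If $\theta d>1$, then $\psi(d)\ge\theta^2d^\kappa\ge\theta^{2-\kappa}\ge e^{\theta d}$.

Now consider

$$\Phi_n=\frac12\sum_{\pm}\int\prod_{i=1}^n\psi\big(\pm D_i\,\mathbb 1(a<X_i\le x)\big)\,d\tau_I(x).$$

For a fixed $x$ and a fixed sign, the factors are positive and independent. Since $\mathbb E[D\mid X]=0$, their means lie between $1$ and $1+b\ell\theta^2$. So each product is a submartingale in $n$. By Fubini's theorem, so is $\Phi_n$, and $\mathbb E[\Phi_N]\le e^{bN\ell\theta^2}=e^{b\Lambda}$. Doob's inequality gives

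$$\mathbb P\Big(\max_{n\le N}\Phi_n>e^{(b+2)\Lambda}\Big)\le e^{-2\Lambda}=\ell^2k^{-2}.$$

There are $2^j$ dyadic intervals of length $2^{-j}$, so these probabilities are summable over all pairs $(I,k)$. Moreover, $\sum_k2^k\,\mathbb P(|D|^\kappa>2^k)\le2\,\mathbb E|D|^\kappa<\infty$. By the Borel–Cantelli lemma, almost surely, for all large $k$ and all dyadic $I$,

$$(3.2)\qquad\max_{n\le N}\Phi_n\le e^{(b+2)\Lambda}\qquad\text{and}\qquad\max_{i\le N}|D_i|\le N^{1/\kappa}.$$

Let $n$ be large, choose $k$ with $N/2<n\le N$, and let $\ell\in\mathcal B_n$. Then $N\ell\ge N^{2/\kappa}$ and $\Lambda\le2\log N$, so that $\theta\le N^{-1/\kappa}\sqrt{2\log N}$. For $|d|\le N^{1/\kappa}$, this implies

$$\theta^{\kappa-2}e^{\theta d}\le\big(N^{-1/\kappa}\sqrt{2\log N}\,\big)^{\kappa-2}\,e^{\sqrt{2\log N}} .$$

The right side does not depend on $I$ and tends to zero. So for large $n$, (3.1) applies to every factor in $\Phi_n$, and

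$$\Phi_n\ge\int\cosh(\theta S_{nI})\,d\tau_I\ge\cosh\big(\theta\sigma_n(I)\big).$$

The last step uses Jensen's inequality $\int S_{nI}^{2r}\,d\tau_I\ge\sigma_n(I)^{2r}$ in each term of the power series.

With (3.2), we obtain $e^{\theta\sigma_n(I)}\le2e^{(b+2)\Lambda}\le e^{(b+3)\Lambda}$, that is,

$$\sigma_n(I)\le(b+3)\sqrt{N\ell\Lambda}.$$

Finally, $N\le2n$, and for large $n$ we have $k\le(\log n)^2$, whence $\Lambda\le3L_n(\ell)$. $\square$

## 4. The design counts

Proposition 1 asks only that short intervals contain enough design points. A binomial tail bound provides this.

**Lemma 4.** *Assume (1.2). Almost surely, for all large $n$ and all positive integers $K\le2m\,n^{1-2/\kappa}$, each of the intervals $((r-1)/K,r/K\,]$, $1\le r\le K$, contains at least $w_1n/(2K)$ of the points $X_1,\ldots,X_n$.*

*Proof.* The number $Z$ of points in one such interval is binomial with parameters $n$ and $p\ge w_1/K$. By Markov's inequality,

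$$\mathbb P(Z\le np/2)\le e^{np/2}\,\mathbb E[e^{-Z}]\le e^{-np(1/2-1/e)}\le e^{-np/8}\le\exp\Big(-\frac{w_1n^{2/\kappa}}{16m}\Big).$$

For each $n$ there are at most $(2mn)^2$ pairs $(K,r)$. The resulting union bound is summable in $n$, and the Borel–Cantelli lemma applies. $\square$

## 5. Uniform error bounds

It remains to insert the last two lemmas into Proposition 1.

*Proof of the Main Theorem.* Work on the event of probability one on which all $X_i$ are positive and the conclusions of Lemmas 3 and 4 hold. Let $n$ be large and $h\in\mathcal B_n$. Let $\ell$ be the smallest power of $\frac12$ with $\ell\ge h$. Then $h\le\ell\le2h$ and $\ell\in\mathcal B_n$.

Lemma 4, with $K=2m/\ell$, verifies the hypothesis of Proposition 1 with $\beta=w_1/(4m)$. The intervals $I$ in (2.2) are dyadic of length $\ell$, so by Lemma 3,

$$\frac{\sigma_n(I)}{n\ell}\le(b+3)\sqrt{\frac{6L_n(\ell)}{n\ell}}\le(b+3)\sqrt{\frac{6L_n(h)}{nh}} .$$

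Proposition 1 now gives (1.6).

If $\gamma>0$ and $2<\lambda\le\kappa$, the ratio of the left endpoints of $\mathcal G_n(\gamma)$ and $\mathcal B_n$ is $\gamma(\log n)^{1-2/\lambda}\,n^{2/\lambda-2/\kappa}$, which tends to infinity. Hence $\mathcal G_n(\gamma)\subset\mathcal B_n$ for large $n$, and (1.7) follows from (1.6) by Cauchy–Schwarz. $\square$
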